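\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\mumu}{{\boldsymbol{\mu}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
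\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\def\ge{\geqslant}
\def\le{\leqslant}

\title{Finite groups acting on minimal Severi--Brauer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n$ and in every characteristic, we determine the finite groups that
act faithfully on the Severi--Brauer variety of some central division algebra
of degree~$n$. This was known for prime~$n$. In characteristic zero we deduce
the possible orders of automorphisms and the optimal Jordan constant in each
dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Severi--Brauer varieties of dimension $n-1$ correspond to central simple
algebras of degree~$n$. Such a variety is called \emph{minimal} if its algebra
is a division algebra. For prime $n$ this just means that the variety is
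non-trivial. In general minimality is the natural assumption, because every
finite group acts on some non-trivial non-minimal Severi--Brauer variety. We say
that a finite group \emph{occurs in degree~$n$} if it embeds into $\Aut(X)$ for
a minimal Severi--Brauer variety $X$ of dimension $n-1$ over some field. The
characteristic is zero unless stated otherwise.

The following theorem was proved for surfaces by C.\,Shramov, and extended to
other prime degrees by A.\,Savelyeva and A.\,Sonina. Here $\mumu_b$ is the cyclic
group of order~$b$.

\begin{theorem}[{\cite[Theorem~1.3(ii)]{Shramov}, \cite[Theorem~1.4]{Savelyeva},
\cite[Theorem~1.5]{Sonina}}]\label{theorem:prime}
Let $n$ be an odd prime. The groups that occur in degree $n$ are the subgroups
of the groups $\mumu_n\times(\mumu_b\rtimes\mumu_n)$, where all prime divisors
of $b$ are congruent to $1$ modulo $n$, and $\mumu_n$ fixes no non-trivial
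element of~$\mumu_b$.
\end{theorem}

Positive characteristic is also treated in~\cite{Sonina}, again for prime~$n$.
For composite $n$ there is a necessary condition \cite[Theorem~1.1]{Savelyeva}:
the group has a normal subgroup that lifts to a finite subgroup of the algebra,
with an abelian quotient of order dividing~$n^2$. Earlier,
M.\,Shirvani~\cite{Shirvani} classified finite groups of inner automorphisms of
arbitrary division rings. To my knowledge, the groups that occur in a given
composite degree have not been determined. We do this for all degrees. The answer
uses the following generalization of the balanced semidirect products
of~\cite{Shramov}.

\begin{definition}\label{definition:datum}
A \emph{balanced datum} $T$ consists of a finite group $H$, an abelian normal
subgroup $R\subset H$, a cyclic direct factor $C$ of $R$, and a subgroup
$\Gamma\subset\Aut(R)$, such that
\begin{itemize}
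\item $C$ contains $[H,H]$ and all elements $\gamma(x)x^{-1}$ with
$\gamma\in\Gamma$, $x\in R$;
\item $\Gamma$ contains the conjugations by elements of $H$, and acts faithfully
on~$C$.
\end{itemize}
The \emph{level} of $T$ is $m=|C|$. The \emph{group} of $T$ is $G(T)=H/R^\Gamma$.
\end{definition}

Let $H_0$ be the centralizer of $R$ in $H$. Define positive integers $r$ and $s$
(see~\S\ref{section:data}) by
$$
r=[Z(H_0):R],\qquad s^2=[H_0:Z(H_0)].
$$
We write $b_p$ for the largest power of a prime $p$ dividing an integer $b$.
Call $p$ \emph{twisted} if $\Gamma$ moves an element of order $p$ in $C$. For
such a prime, let $q(p)$ be the largest order of a cyclic $p$-subgroup of
$H_0/R^\Gamma$ that meets the image of $C$ non-trivially. The \emph{degree} of
$T$ is
$$
d(T)=|\Gamma|\,r\,s\,e,\qquad\text{where}\quad
e=\prod_{p\text{ twisted}}\max\left(1,\frac{s_p\,m_p}{q(p)}\right).
$$
If $4\nmid m$, we need one more invariant. Let $P$ be the Sylow $2$-subgroup of
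the nilpotent group $H_0$. Put $\varepsilon(T)=1$ if the centralizer of
$\{x\in P\mid x^2\in R^\Gamma\}$ in $P$ is abelian, and $\varepsilon(T)=2$
otherwise. Finally, if $m=2$, then $\Gamma$ is trivial, $G(T)$ is abelian, and
commutators in $H$ define a pairing $\langle\,,\rangle$ on $G(T)$ with values
in~$\{\pm1\}$.

\begin{theorem}\label{theorem:main}
Let $n$ be a positive integer. A finite group occurs in degree $n$ if and only
if, for some balanced datum $T$, it is isomorphic to a subgroup of one of the
following groups.
\begin{itemize}
\item[(i)] The group $G(T)$, where $d(T)$ divides $n$.
\item[(ii)] The group $\fS_4\times G(T)$, where $2\varepsilon(T)d(T)$ divides
$n$, the level $m$ is not divisible by $4$, and $2$ has odd order modulo the odd
part of~$m$.
\item[(iii)] The group
$\{(g,x)\in\fS_5\times G(T)\mid \sgn(g)=\langle x,t\rangle\}$, where $m=2$, the
element $t\in G(T)$ satisfies $t^2=1$, and $2\varepsilon(T)d(T)$ divides~$n$.
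\end{itemize}
\end{theorem}

\begin{theorem}\label{theorem:positive}
A finite group occurs in degree $n$ in characteristic $\ell>0$ if and only if it
embeds into $G(T)$ for a balanced datum $T$ with the following properties:
$m+1$ is a power of $\ell$; the action of $\Gamma$ on $C$ is by powers of the map
$x\mapsto x^\ell$; and $d(T)E/r_\ell$ divides $n$, where $E$ is the exponent of
the Sylow $\ell$-subgroup of~$H_0/R$.
\end{theorem}

The number $|\Gamma|rs$ in Theorem~\ref{theorem:main} is the degree of a subfield
of the division algebra. The factors $e$ and $\varepsilon$ are invisible in prime
degree. They express the fact that the Brauer class of the algebra is defined
over the base field, and so is invariant under conjugation of subfields.

The first consequence extends the description of orders of automorphisms
in~\cite[Theorem~1.3(i)]{Shramov} to all dimensions.

\begin{corollary}\label{corollary:orders}
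If $n$ is even, then every cyclic group occurs in degree $n$. If $n$ is odd, then
$\mumu_b$ occurs in degree $n$ if and only if $b_p$ divides $n$ for every prime
$p$ with $\gcd(p-1,n)=1$.
\end{corollary}

Bounds for the index of a normal abelian subgroup were obtained
in~\cite{Shramov-Bir} for surfaces, and in \cite{Shirvani2,Wehrfritz} for
subgroups of division algebras. In our setting the exact value is as follows.

\begin{corollary}\label{corollary:Jordan}
The least integer $J(n)$ such that every group occurring in degree $n$ has a
normal abelian subgroup of index at most $J(n)$ is
$$
J(n)=\begin{cases}
n&\text{if $n$ is odd},\\
\max(3n,60)&\text{if $n\equiv2\pmod 4$},\\
\max(3n,120)&\text{if $n\equiv0\pmod 4$}.
\end{cases}
$$
\end{corollary}

The next corollary shows that the factor $e$ cannot be omitted.

\begin{corollary}\label{corollary:Heisenberg}
Let $p$ be an odd prime. The non-abelian group of order $p^3$ and exponent $p$
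occurs in degree $n$ if and only if $p^2$ divides $n$ and $\gcd(p-1,n)>1$.
\end{corollary}

All these results concern biregular actions. For surfaces,
\cite[Theorem~1.3(iii)]{Shramov} also classifies finite groups of birational
automorphisms. We do not extend that assertion. In particular, I do not know
whether, for a prime $n\ge5$, such a group either occurs in degree $n$ or embeds
into~$\mumu_n^3$.

\smallskip
The paper is organized as follows. Sections~\ref{section:data}
and~\ref{section:algebras} contain preliminaries on groups and algebras.
In~\S\ref{section:construction} we realize the groups of
Theorem~\ref{theorem:main}, and in~\S\ref{section:subgroups} we show that there
are no others. The corollaries are proved in~\S\ref{section:corollaries}, and
Theorem~\ref{theorem:positive} in~\S\ref{section:positive}.

\smallskip
\textbf{Notation.}
We denote by $\zeta_b$ a primitive $b$-th root of unity, by $\fS_b$ and $\fA_b$
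the symmetric and alternating groups, by $Q_8$ the quaternion group, and by $\HH$
the quaternion algebra $(-1,-1)$ over~$\QQ$. The Sylow $p$-subgroups of $R$ and
$C$ are $R_p$ and~$C_p$.

\section{Balanced data}\label{section:data}

Let $P$ be a group whose center has finite index and whose commutator subgroup is
cyclic and central. Commutators define a non-degenerate alternating pairing on
$P/Z(P)$, so this group is an orthogonal sum of hyperbolic planes. Thus there are
elements $x_j,y_j\in P$ whose images form a basis of
$P/Z(P)\cong\prod\mumu_{n_j}^2$, such that $[x_j,y_j]$ has order $n_j$ and
elements with different indices commute. We call them a \emph{symplectic basis}.
This applies to the group $H_0$ of a balanced datum, where $s=\prod n_j$, and to
its Sylow subgroups.

\begin{lemma}\label{lemma:pairs}
Let $X_j,Y_j$ be invertible operators on a finite-dimensional vector space $U$.
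Suppose that $[X_j,Y_j]$ is a scalar of order $n_j$, and that operators with
different indices commute. Then $\prod n_j$ divides $\dim U$.
\end{lemma}

\begin{proof}
Over an algebraic closure, the operators $Y_j$ permute the joint generalized
eigenspaces of the $X_j$ in orbits of length $\prod n_j$.
\end{proof}

Fix a balanced datum $T$. Note that $\Gamma\subset\Aut(C)$ is abelian.

\begin{lemma}\label{lemma:twisted}
Let $p$ be a twisted prime, and put $q=q(p)$. Then $p$ is odd and
$R_p=C_p\times R_p^\Gamma$. Let $\bar P\supset C_p$ be the Sylow $p$-subgroup of
$H_0/R^\Gamma$. Every embedding $C_p\to\mumu_q$ extends to a map
$\varphi\colon\bar P\to\mumu_q$ such that $\varphi(xy)=\varphi(x)\varphi(y)$
whenever $x$ and $y$ commute.
\end{lemma}

\begin{proof}
A cyclic group has at most one involution, so $p$ is odd. Let $\gamma$ move the
elements of order $p$ in $C$. The homomorphism $x\mapsto\gamma(x)x^{-1}$ maps
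$R_p$ to $C_p$ and is bijective on $C_p$. Hence $R_p=C_p\times R_p^\gamma$. The
second factor is $\Gamma$-invariant and meets $C$ trivially, so it equals
$R_p^\Gamma$.

By Baer's trick, the operation $x\circ y=xy[y,x]^{1/2}$ makes $\bar P$ an abelian
group. It agrees with the original operation on commuting elements. By the
definition of $q$, no non-trivial element of $C_p$ is a $q$-th power in $\bar P$.
So $C_p$ embeds into the quotient of $(\bar P,\circ)$ by $q$-th powers, and
homomorphisms $C_p\to\mumu_q$ extend to this quotient.
\end{proof}

\begin{lemma}\label{lemma:epsilon}
Suppose that $4\nmid m$, and let $P$ be the Sylow $2$-subgroup of $H_0$. Identify
$C_2$ with a subgroup of $\{\pm1\}$.
\begin{itemize}
\item[(i)] If $\varepsilon(T)=1$, then $P$ has a symplectic basis with
$x_j^2\in R^\Gamma$ for all $j$.
\item[(ii)] If $\varepsilon(T)=2$, then there are a symplectic basis of $P$ and
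complex characters $\psi,\psi'$ of $P/R_2^\Gamma$ such that $\psi(x^2)=[x_1,x]$
and $\psi'(x^2)=[y_1,x]$ for all $x\in P$.
\end{itemize}
\end{lemma}

\begin{proof}
The group $P/R_2^\Gamma$ is abelian, and $P/Z(P)$ is a symplectic space over the
field with two elements. Let $I\subset P/Z(P)$ be the image of the $2$-torsion of
$P/R_2^\Gamma$. Then $\varepsilon(T)=1$ if and only if $I^\perp$ is isotropic. In
this case $I$ contains a Lagrangian subspace, which gives~(i). Otherwise choose a
symplectic basis with $x_1,y_1\in I^\perp$. The characters $[x_1,\cdot]$ and
$[y_1,\cdot]$ of $P/R_2^\Gamma$ are trivial on the $2$-torsion, so they are
squares.
\end{proof}

\begin{example}
Suppose that $d(T)=n$ is an odd prime. If $\Gamma$ is trivial, then $rs=n$, and
$G(T)$ is $\mumu_n$ or $\mumu_n^2$. Otherwise $\Gamma$ is generated by an element
$\gamma$ of order $n$, and $H_0=R$. The map $x\mapsto\gamma(x)x^{-1}$ embeds
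$R/R^\Gamma$ into the group of elements of norm $1$ in $C$. The latter embeds
into $\mumu_n\times\mumu_b$, with $\mumu_b$ as in Theorem~\ref{theorem:prime}.
Also, $h^n\in R^\Gamma$ for $h\in H\setminus R$. So we recover the groups of
Theorem~\ref{theorem:prime}.
\end{example}

\section{Central simple algebras}\label{section:algebras}

The automorphism group of the Severi--Brauer variety of a central simple
$\KK$-algebra $A$ is $A^*/\KK^*$. For a finite subgroup $G\subset A^*/\KK^*$ we
denote by $\tilde G$ its preimage in $A^*$. We refer to \cite{GS} for standard
facts on indices and symbol algebras.

\begin{lemma}\label{lemma:multiple}
In any characteristic, a group that occurs in degree $n$ occurs in degree $jn$
for every $j\ge1$.
\end{lemma}

\begin{proof}
Let $A$ be a central division algebra of degree $n$, and let $\sigma$ permute
central variables $a_1,\ldots,a_j$ cyclically. The division ring of fractions of
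the skew polynomial ring $A(a_1,\ldots,a_j)[x;\sigma]$ has degree $jn$. Its
center meets $A$ in the center of~$A$.
\end{proof}

We use the following special case of Kneser's theorem.

\begin{theorem}[\cite{Kneser}]\label{theorem:Kneser}
Let $\FF/\LL$ be a finite separable extension such that all roots of unity of
$\FF$ lie in $\LL$. If $\LL^*\subset M\subset\FF^*$ is a subgroup with $M/\LL^*$
finite, then $[\LL(M):\LL]=|M/\LL^*|$.
\end{theorem}

Recall some classical facts about a division ring of characteristic zero,
see~\cite{Amitsur}. Its finite multiplicative $p$-subgroups are cyclic or
generalized quaternion, and its only possible non-solvable finite subgroup is
$\SL_2(5)$. Subgroups isomorphic to $Q_8$, $\SL_2(3)$, and $\SL_2(5)$ span over
$\QQ$ the algebras $\HH$, $\HH$, and $\HH\otimes\QQ(\sqrt5)$, respectively. The
normalizer of $Q_8$ in $\HH^*$, taken modulo $\QQ^*$, is $\Aut(Q_8)\cong\fS_4$.
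Every element $g$ of $\Aut(\SL_2(5))\cong\fS_5$ extends to
$\HH\otimes\QQ(\sqrt5)$ and multiplies $\sqrt5$ by $\sgn(g)$.

A number field splits $\HH$ if and only if it is totally imaginary and all its
local degrees at $2$ are even. Thus the condition on $m$ in
Theorem~\ref{theorem:main}(ii) means that $\QQ(\zeta_m)$ does not split $\HH$.
Also, $\QQ(\sqrt5,\zeta_b)$ splits $\HH$ exactly when $b>2$.

The following rough description of finite subgroups is not new,
cf.~\cite{Shirvani}.

\begin{lemma}\label{lemma:three-cases}
Let $A$ be a central division algebra over a field $\KK$ of characteristic zero,
let $G\subset A^*/\KK^*$ be finite, and put $N=[\tilde G,\tilde G]$. Then either
$N$ is finite cyclic, or $\tilde G$ has a normal subgroup isomorphic to $Q_8$,
or $N\cong\SL_2(5)$.
\end{lemma}

\begin{proof}
The center of $\tilde G$ has finite index, so $N$ is finite by Schur's theorem.
We may assume that $N$ is solvable. Note that $N$ centralizes every cyclic normal
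subgroup of $\tilde G$. The Fitting subgroup $\Phi$ of $N$ contains its own
centralizer in $N$. So if $\Phi$ is cyclic, then $N=\Phi$. Otherwise the Sylow
$2$-subgroup of $\Phi$ is generalized quaternion and normal in $\tilde G$. It has
order $8$, since larger generalized quaternion groups have a non-central
characteristic cyclic subgroup.
\end{proof}

Our division algebras will be generic forms of a projective representation. We
bound their indices by dimensions of representations, an idea taken from
\cite{Merkurjev} and~\cite{KM}. For a related use of index reduction in embedding
problems see~\cite{RS}.

Let $\Omega/\Bbbk$ be a finite Galois extension, and let a finite group $H$ act
linearly on $V=\Omega^n$, with image $G$ in $\PGL_n(\Omega)$. Let
$J\in\Mat_n(\Omega)$. Denote by $\cS$ the group of bijections $f\colon V\to V$
that are semilinear with respect to some $\theta_f\in\Gal(\Omega/\Bbbk)$, commute
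with $J$, and satisfy
\begin{equation}\label{eq:chi}
fhf^{-1}=\chi_f(h)\,h,\qquad h\in H,
\end{equation}
for some character $\chi_f\colon H\to\Omega^*$. Assume that
$\cS\to\Gal(\Omega/\Bbbk)$ is surjective. Then the orbit $O$ of the point
$$
o=\bigl((g)_{g\in G},J\bigr)\in\bigl(\PGL_n^{|G|}\times\Mat_n\bigr)(\Omega)
$$
under conjugation by $\GL_n$ is defined over $\Bbbk$. The stabilizer of $o$ in
$\GL_n(\Omega)\rtimes\Gal(\Omega/\Bbbk)$ is $\cS$.

A \emph{test module} is the fiber at $o$ of a $\GL_n$-equivariant vector bundle
on the $\Bbbk$-variety $O$ on which every scalar matrix acts as multiplication by
the same scalar. The group $\cS$ acts on a test module semilinearly, and the
stabilizer of $o$ in $\GL_n$ acts on it algebraically. In characteristic zero, we
call a test module \emph{quaternionic} if it is equipped with an $\Omega$-linear
action of $\HH$ commuting with~$\cS$.

\begin{proposition}\label{proposition:generic}
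There are a field $\KK\supset\Bbbk$, a central simple $\KK$-algebra $A$ of degree
$n$, an embedding $G\subset A^*/\KK^*$, and an element $J_A\in A$ with the
following properties. Over an extension of $\KK$ containing $\Omega$, the triple
$(A,G,J_A)$ is isomorphic to $(\Mat_n,G,J)$. If $n$ divides the dimension of
every test module, then $A$ is a division algebra. If the characteristic is zero
and $4n$ divides the dimension of every quaternionic test module, then
$\HH\otimes_\QQ A$ is a division algebra.
\end{proposition}

\begin{proof}
The group $\PGL_n$ acts generically freely on the smooth variety
$Y=O\times\Mat_n^2$. Let $\KK$ be the field of invariant rational functions on
$Y$, and let $A$ be the algebra of equivariant rational maps
$Y\dashrightarrow\Mat_n$. It is the twist of $\Mat_n$ by the resulting
$\PGL_n$-torsor over $\KK$. The projections of $O$ to its factors are
equivariant. They give the embedding $G\subset\Aut_\KK(A)=A^*/\KK^*$ and the
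element~$J_A$.

The image of a primitive idempotent of $A$ is an invariant subspace of
$\Bbbk(Y)^n$ of dimension $\ind A$. Let $\mathcal F$ be the sheaf of sections of
the trivial bundle $Y\times\Bbbk^n$ that lie in this subspace. It is coherent and
$\GL_n$-equivariant, with the standard action of scalars. The homology sheaves of
its derived restriction to $O\times\{0\}$ are equivariant, hence locally free.
The alternating sum of their ranks equals the rank of $\mathcal F$. So $\ind A$
is an integral combination of dimensions of test modules.

For the last assertion, apply the same argument to the left action of
$\HH\otimes A$ on $\HH\otimes\Bbbk(Y)^n$. The image of a primitive idempotent has
dimension $2\ind(\HH\otimes A)$, and is stable under the right action of
$\HH\cong\HH^{op}$.
\end{proof}

\begin{remark}\label{remark:grading}
Suppose that $V$ is graded by a finite abelian group $\Delta$, so that all
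elements of $H$ are homogeneous and $J$ preserves degrees. Then the
diagonalizable group scheme $\Hom(\Delta,\mathbb G_m)$ fixes $o$, so every test
module $U$ is graded by $\Delta$. If $f\in\cS$ shifts degrees in $V$ by $\delta$,
then it shifts degrees in $U$ by $\delta$, because scalars act on $U$ and $V$ in
the same way.
\end{remark}

\section{Construction of subgroups}\label{section:construction}

Fix a balanced datum $T$, and put $\MM=\QQ(\zeta_m)$. Since $C$ is a direct
factor of $R$, there is a homomorphism $\lambda\colon R\to\langle\zeta_m\rangle$
that is bijective on $C$. By Lemma~\ref{lemma:twisted} we may choose it to be
trivial on $R_p^\Gamma$ for all twisted $p$. Identify $\Gamma$ with
$\Gal(\MM/\Bbbk)$ for a subfield $\Bbbk\subset\MM$, in such a way that
$\lambda|_C$ is equivariant.

\begin{proposition}\label{proposition:construction}
There are a field $\KK\supset\Bbbk$ and a central division $\KK$-algebra $A$ of
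degree $d(T)$ with $G(T)\subset A^*/\KK^*$. If $\MM$ does not split $\HH$, there
is also such an algebra of degree $\varepsilon(T)d(T)$ for which $\HH\otimes A$
is a division algebra. In both cases $A$ contains a copy of $\MM$ on which $H$
acts through $H\to\Gamma$.
\end{proposition}

\begin{remark}\label{remark:variant}
If $m=2$, there are no twisted primes. In this case the proof below applies
without change to any Galois extension of number fields $\MM/\Bbbk$ with abelian
group $\Gamma\subset\Aut(R)$, even though $\Gamma$ acts trivially on~$C$.
\end{remark}

Put $\nu=e$ for the first assertion of the proposition, and
$\nu=\varepsilon(T)e$ for the second. Let $\Omega=\MM(\zeta_{4|H|})$. The
characters $\lambda\gamma$ of $R$, where $\gamma\in\Gamma$, are distinct, and
each of them is faithful on $[H_0,H_0]$. Therefore $H_0$ has exactly $r$
irreducible representations on which $R$ acts by $\lambda\gamma$. They have
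dimension $s$ and correspond to the extensions of $\lambda\gamma$ to $Z(H_0)$.
Let $V_\gamma$ be the sum of $\nu$ copies of each of them, taken over $\Omega$.

Let $\Gamma_1\cong H/H_0$ be the image of $H$ in $\Gamma$, and let $\Sigma$ be a
set of representatives of $\Gamma/\Gamma_1$. Put
$$
V'=\bigoplus_{\gamma\in\Sigma}V_\gamma,\qquad
V=\operatorname{Ind}_{H_0}^H V'=\bigoplus_{\gamma\in\Gamma}V_\gamma .
$$
Then $\dim V=|\Gamma|rs\nu$. An element of $H$ with image $\delta\in\Gamma_1$
maps $V_\gamma$ to $V_{\gamma\delta^{-1}}$. Choose a primitive element $a$ of
$\MM/\Bbbk$, and let $J$ act on $V_\gamma$ as the scalar $\gamma(a)$. A
$\theta$-semilinear map commutes with $J$ if and only if it sends each $V_\gamma$
to $V_{\delta\gamma}$, where $\delta=\theta|_\MM$.

\begin{lemma}\label{lemma:V}
The image of $H$ in $\PGL(V)$ is $G(T)$, and $\cS\to\Gal(\Omega/\Bbbk)$ is
surjective.
\end{lemma}

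\begin{proof}
An element $h$ that acts as a scalar preserves each $V_\gamma$, so $h\in H_0$.
Since $V_\gamma\otimes\chi\cong V_\gamma$ for all characters $\chi$ of $H_0/R$,
we get $h\in R$. An element $h\in R$ acts as a scalar exactly when
$\lambda(\gamma(h)h^{-1})=1$ for all $\gamma$, that is, when $h\in R^\Gamma$.

Let $\theta\in\Gal(\Omega/\Bbbk)$ restrict to $\delta\in\Gamma$. The character
$\chi=(\theta\lambda)/(\lambda\delta)$ of $R$ is trivial on $C$, so it extends to
the abelian group $H/C$. It is also $\Gamma$-invariant on $R$, whence
$\theta\lambda\gamma=\chi\cdot\lambda\delta\gamma$ for all $\gamma$. Thus the
$\theta$-conjugate of $V_\gamma$ is $V_{\delta\gamma}\otimes\chi$. The
representation of $H$ induced from $V_\gamma$ depends only on the coset
$\gamma\Gamma_1$, so the $\theta$-conjugate of $V$ is $V\otimes\chi$. This gives
a $\theta$-semilinear map satisfying~\eqref{eq:chi}. Comparing the characters of
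$R$, we see that it sends $V_\gamma$ to $V_{\delta\gamma}$.
\end{proof}

Let $\cS'$ be the group of semilinear bijections $f$ of $V'$ with
$\theta_f\in\Gal(\Omega/\MM)$ that preserve each $V_\gamma\subset V'$ and
satisfy~\eqref{eq:chi} for $h\in H_0$, with $\chi_f$ a character of $H_0/R$.
Each $V_\gamma$ is isomorphic to its twists by such characters and to its
conjugates over $\MM$. Hence the homomorphism
\begin{equation}\label{eq:onto}
\cS'\to\Hom(H_0/R,\Omega^*)\rtimes\Gal(\Omega/\MM),\qquad
f\mapsto(\chi_f,\theta_f),
\end{equation}
is surjective.

Grade $V$ by $\Gamma\times\Gamma_1$, placing $V_\gamma$ in degree
$(\gamma,\gamma_1)$, where $\gamma\in\Sigma\gamma_1$. By
Remark~\ref{remark:grading}, a test module $M$ splits into subspaces
$M_{\delta,\delta_1}$. We call the subspaces $M_{\delta,1}$ \emph{reduced
modules}. If $M$ is quaternionic, they are stable under $\HH$, and we call them
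quaternionic too.

\begin{lemma}\label{lemma:reduced}
One has $\dim M=|\Gamma|\sum_{\delta\in\Gamma_1}\dim M_{\delta,1}$. The group
$\cS'$ acts semilinearly on every reduced module.
\end{lemma}

\begin{proof}
An element $f\in\cS$ shifts the first degree by $\theta_f|_\MM$. If
$\theta_f|_\MM\in\Gamma_1$, it shifts the second degree by $\theta_f|_\MM$ as
well. So Lemma~\ref{lemma:V} gives
$$
\dim M=|\Gamma|\sum_{\delta\in\Gamma_1}\dim M_{1,\delta}
=|\Gamma|\sum_{\delta\in\Gamma_1}\dim M_{\delta^{-1},1}.
$$
Given $f\in\cS'$, extend $\chi_f$ to $H/R$, and put $f(hv)=\chi_f(h)hf(v)$ for
$h\in H$, $v\in V'$. This extends $f$ to an element of $\cS$ preserving both
degrees. Two extensions differ by an element of $\Hom(\Gamma_1,\Omega^*)$ acting
through the second grading. Such an element acts trivially on $M_{\delta,1}$.
\end{proof}

Fix a reduced module $U$ and a prime $p$. Let $P$ be the Sylow $p$-subgroup of
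$H_0$. By \emph{blocks} we mean the $P$-isotypic components of the spaces
$V_\gamma\subset V'$. Each $V_\gamma$ consists of $r_p$ blocks $\sigma$,
distinguished by the characters $\omega_\sigma$ of $Z(P)$. A block is a tensor
product of an irreducible representation of $P$, the space $\Omega^\nu$, and a
representation $N_\gamma$ of the product of the other Sylow subgroups of $H_0$.

The operators that are scalar on each block form a torus $\mathbb T$. They extend
uniquely to automorphisms of the $H$-module $V$, so $\mathbb T$ acts on $U$
algebraically. Thus $U=\bigoplus U_i$, where the weights $i=(i_\sigma)$ are
integer vectors with $\sum i_\sigma=1$.

Let $\Pi$ be the Sylow $p$-subgroup of $\Gal(\Omega/\MM)$, and consider the
$p$-group
$$
\Theta=\Hom(P/R_p,\Omega^*)\rtimes\Pi.
$$
Its elements lift to $\cS'$ by~\eqref{eq:onto}. It permutes the blocks of each
$V_\gamma$ transitively, by the rule $\omega\mapsto\chi^{-1}\cdot\theta\omega$,
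and permutes the spaces $U_i$ accordingly. Since $\sum i_\sigma=1$, we have:
\begin{equation}\label{eq:fixed}
\text{the stabilizer $\Theta_i$ fixes some block $\sigma_0$ with
$p\nmid i_{\sigma_0}$.}
\end{equation}
In particular, $[\Theta:\Theta_i]$ is divisible by
$[\Theta:\Theta_{\sigma_0}]=r_p$.

\begin{lemma}\label{lemma:divisible}
The dimension of a reduced module $U$ is divisible by $rs\nu$.
\end{lemma}

\begin{proof}
We prove divisibility by $r_ps_p\nu_p$. For each $\gamma$ choose an integer
$b_\gamma$ prime to $p$ such that $\gamma^{-1}$ acts on $C_p$ as the
$b_\gamma$-th power. If $p$ is not twisted, we take $b_\gamma\equiv1\pmod p$.
Put $b_\sigma=b_\gamma$ for $\sigma\subset V_\gamma$, and
$$
w=w(i)=\sum_\sigma b_\sigma i_\sigma.
$$
This number is constant on $\Theta$-orbits.

For $x\in P$ let $D_x$ act on $V_\gamma\subset V'$ as $x^{b_\gamma}$. For
$y\in P$ the commutator $[D_x,y]$ is the scalar $\lambda([x,y])$ on all of $V'$,
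so $D_x\in\cS'$. The commutator $[D_x,D_y]$ lies in $\mathbb T$ and acts on $U_i$
as $\lambda([x,y])^w$. Next, on the factor $\Omega^\nu$ of a block $\sigma$
choose two operators with commutator $\zeta_\nu$, and extend them by the identity
on the other blocks. We call them the \emph{pair of $\sigma$}. They lie in $\cS'$
and commute with $\mathbb T$, with all $D_x$, and with the pairs of other blocks.
Their commutator on $U_i$ is $\zeta_\nu^{i_\sigma}$.

Suppose that $p\nmid w$. Apply Lemma~\ref{lemma:pairs} to the operators
$D_{x_j},D_{y_j}$ given by a symplectic basis of $P$, together with the pair of
$\sigma_0$. We see that $s_p\nu_p$ divides $\dim U_i$. Hence the orbit of $i$
contributes a multiple of $r_ps_p\nu_p$ to $\dim U$.

Now suppose that $p\mid w$. Then $p$ is twisted, and at least two of the
$i_\sigma$ are prime to $p$. Put $q=q(p)$. Choose $z\in P$ whose image in
$H_0/R^\Gamma$ generates a subgroup of order $q$ meeting $C_p$ non-trivially.
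Since $\lambda$ is trivial on $R_p^\Gamma$, the operator $D_z^{q/p}$ is a scalar
of order $p$. Therefore $U_i$ is a sum of eigenspaces $U_{i,\xi}$ of $D_z$, where
each $\xi$ is a primitive $q$-th root of unity. Applying Lemma~\ref{lemma:pairs}
to the pairs of two blocks, we see that $\nu_p^2$ divides $\dim U_{i,\xi}$.

For $f\in\cS'$, the operator $fD_zf^{-1}D_z^{-1}$ is the element of $\mathbb T$
with entries $\chi_f(z)^{b_\sigma}$. So $\Theta$ permutes the spaces $U_{i,\xi}$
with the given value of $w$, and $(\chi,\theta)$ acts on the second index by
$$
\xi\mapsto\theta(\xi)\chi(z)^{-w}.
$$
Take $\theta\in\Pi$ that raises roots of unity of $p$-power order to the power
$1+m_p$. Put $\chi(x)=\omega_{\sigma_0}(x^{m_p})$. This is a character of $P$,
because $p$ is odd and $[P,P]\subset C_p$. It is trivial on $R_p$, and
$(\chi,\theta)$ fixes $\sigma_0$. As $\chi(z)^{q/m_p}=1$, we can write
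$\chi(z)=\eta^{m_p}$ with $\eta^q=1$. Then $(\chi,\theta)$ raises $\xi\eta^{-w}$
to the power $1+m_p$. Since $p\mid w$, the root of unity $\xi\eta^{-w}$ has order
$q$, so its orbit under this map has length $q/m_p$.

Together with~\eqref{eq:fixed}, this shows that the length of the $\Theta$-orbit
of $(i,\xi)$, which is a power of $p$, is at least $r_pq/m_p$. Thus this orbit
contributes a multiple of $r_p\nu_p^2q/m_p$ to $\dim U$. By the definition of
$e$, the number $\nu_pq/m_p$ is divisible by $s_p$.
\end{proof}

\begin{lemma}\label{lemma:quaternionic}
Suppose that $\MM$ does not split $\HH$, and that $\nu=\varepsilon(T)e$. Then the
dimension of a quaternionic reduced module $U$ is divisible by $4rs\nu$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:divisible} we only have to consider $p=2$. We have $4\nmid m$
and $\nu_2=\varepsilon$, where $\varepsilon=\varepsilon(T)$. Fix a weight $i$ and
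a block $\sigma_0$ as in~\eqref{eq:fixed}. The number $w$ is odd. Add the two
standard generators of $\HH$ to the operators used in the previous proof. Then
Lemma~\ref{lemma:pairs} shows that $2s_2\varepsilon$ divides $\dim U_i$. This is
enough if $\Theta_i\ne\Theta_{\sigma_0}$. If $\varepsilon=2$ and $i_\sigma$ is
odd for another block $\sigma$, then the pair of $\sigma$ supplies the missing
factor~$2$. So we may assume that $\Theta_i=\Theta_{\sigma_0}$, and that for
$\varepsilon=2$ all $i_\sigma$ with $\sigma\ne\sigma_0$ are even. We will show by
Galois descent that $4s_2\varepsilon$ divides $\dim U_i$.

The field $\MM'=\Omega^\Pi$ has odd degree over $\MM$, so it does not split
$\HH$. The character of $N_\gamma$ has values in $\MM$. The Schur indices over
$\MM'$ of the constituents of $N_\gamma$ divide both their odd dimensions and
$[\Omega:\MM']$. So $N_\gamma$ is defined over $\MM'$, and we fix a basis of an
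$\MM'$-form.

Let $\rho$ be the irreducible representation of $P$ in $\sigma_0$. Choose a
symplectic basis of $P$, as in Lemma~\ref{lemma:epsilon}(i) if $\varepsilon=1$.
Identify the space of $\rho$ with a tensor power of $\Omega^2$, so that
$\rho(x_j)$ and $\rho(y_j)$ are scalar multiples of the operators
$$
X_j=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
Y_j=\begin{pmatrix}0&1\\1&0\end{pmatrix}
$$
acting on the $j$-th factor. Let $\Xi$ be the group generated by them and $-1$.
Every $\rho(x)$ is a scalar multiple of an element of $\Xi$, and
$\rho(R_2)\subset\{\pm1\}$. Hence for $\theta\in\Pi$ we have
$\theta(\rho(x))=\chi_\theta(x)\rho(x)$, where $\chi_\theta$ is a character of
$P/R_2$.

Write each block $\sigma\subset V_\gamma$ as
$(\rho\otimes\psi_\sigma)\otimes\Omega^\varepsilon\otimes N_\gamma^{\oplus e}$,
where $\psi_\sigma$ is a character of the abelian group $P/R_2^\Gamma$ and
$\psi_{\sigma_0}=1$. We are free to multiply $\psi_\sigma$ by a character of
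$P/Z(P)$. If $\varepsilon=1$, then $\psi_\sigma(x_j)=\pm1$, and we use this
freedom to make $\psi_\sigma(x_j)=1$ for all $j$ and $\sigma$. Acting on the
first factor of all blocks at once, $\Xi$ becomes a subgroup of~$\cS'$.

Suppose that $(\chi_\theta,\theta)$ sends $\sigma$ to $\sigma'$. Then
$\psi_{\sigma'}/\theta\psi_\sigma$ is trivial on $Z(P)$. So there is an element
$y_{\theta,\sigma}\in\Xi$, unique up to sign, such that conjugation by it
multiplies $\rho$ by this character. Define $f_\theta$ on $\sigma$ as the
coordinatewise action of $\theta$ followed by $y_{\theta,\sigma}$, with values in
$\sigma'$. Then $f_\theta\in\cS'$ is a lift of $(\chi_\theta,\theta)$. It fixes
$\sigma_0$, and hence preserves $U_i$. We take $y_{\theta,\sigma_0}=1$.

If $\varepsilon=1$, then $y_{\theta,\sigma}$ commutes with all $X_j$, and we fix
its sign by requiring it to be a product of some of the $X_j$. By uniqueness,
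$f_\theta f_{\theta'}=f_{\theta\theta'}$. Moreover, $f_\theta$ commutes with all
$X_j$. If $\varepsilon=2$, these relations hold up to elements of $\mathbb T$
with entries $\pm1$ and with entry $1$ at $\sigma_0$. Such elements act trivially
on $U_i$.

In both cases we obtain a semilinear action of $\Pi$ on $U_i$ that commutes with
$\HH$ and with all $X_j$. If $\varepsilon=2$, add to the operators $X_j,Y_j$ the
same two matrices acting on the factor $\Omega^2$ of $\sigma_0$ alone. They also
commute with $\Pi$, and they anticommute on $U_i$. Now the subspace of $U_i$
fixed by all $X_j$ has dimension $\dim U_i/(s_2\varepsilon)$, since the $Y_j$
permute the $s_2\varepsilon$ joint eigenspaces transitively. This subspace
descends to a module over the division algebra $\HH\otimes\MM'$, so its dimension
is divisible by~$4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:construction}]
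Combine Proposition~\ref{proposition:generic} with
Lemmas~\ref{lemma:V}--\ref{lemma:quaternionic}. The copy of $\MM$ is
$\Bbbk[J_A]$.
\end{proof}

\begin{corollary}\label{corollary:attained}
The groups listed in Theorem~\ref{theorem:main} occur in degree~$n$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lemma:multiple} it is enough to treat the least allowed $n$.
Case~(i) is Proposition~\ref{proposition:construction}. Case~(ii) follows from
its second assertion, since $\fS_4\subset\HH^*/\QQ^*$.

In case~(iii) put $W=G(T)$. We claim that there is an algebra $A$ of degree
$\varepsilon(T)d(T)$ such that $\HH\otimes A$ is a division algebra,
$W\subset A^*/\KK^*$, and $A$ contains a square root of $5$ that conjugation by
$x\in W$ multiplies by $\langle x,t\rangle$. If $\langle\cdot,t\rangle$ is
trivial, use Remark~\ref{remark:variant} with $\MM=\Bbbk=\QQ(\sqrt5)$.

Otherwise $t$ is not a square in $W$, so it generates a direct factor. The
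numbers $d(T)$ and $\varepsilon(T)$ depend only on $W$ and its pairing. Thus we
may assume that $H$ is a central extension of $W$ by $C=\{\pm1\}$ in which $t$
lifts to an involution. Replace $R$ by $C\times\langle t\rangle$, and $\Gamma$ by
the group of order $2$ of conjugations of this subgroup. Then $G(T)$ and $r$ do
not change, and $s$ is halved. The centralizer in the definition of
$\varepsilon(T)$ is replaced by its product with $\langle t\rangle$, which
commutes with it. So $d(T)$ and $\varepsilon(T)$ do not change, and the claim
follows from Remark~\ref{remark:variant} with $\MM=\QQ(\sqrt5)$ and $\Bbbk=\QQ$.

Now $\HH\otimes\QQ(\sqrt5)\subset\HH\otimes A$ contains a group
$N\cong\SL_2(5)$ with Sylow subgroup $Q_8\subset\HH$. Choose an outer
automorphism of $N$ preserving $Q_8$. It acts on $\HH$ as conjugation by some
$u\in\HH^*$, and changes the sign of $\sqrt5$. Also $u^2\in\QQ^*N$, since its
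class in $\fS_4$ lies in $\fA_4$. Take the elements $x\in W$ with
$\langle x,t\rangle=1$, and the elements $ux$ with $\langle x,t\rangle=-1$. They
normalize $N$, and together with the image of $N$ they generate an extension of
$W$ by $\fA_5$. Its action on $N$ and its projection to $W$ identify it with the
group in~(iii).
\end{proof}

\section{Subgroups}\label{section:subgroups}

Let $A$ be a central division algebra of degree $n$ over a field $\KK$ of
characteristic zero, and let $G\subset A^*/\KK^*$ be a finite subgroup.

\begin{proposition}\label{proposition:restriction}
Suppose that $[\tilde G,\tilde G]$ is cyclic. Then $G\subset G(T)$ for a balanced
datum $T$ such that $d(T)$ divides $n$. If $\HH\otimes A$ is a division algebra,
then moreover $\QQ(\zeta_m)$ does not split $\HH$, and $\varepsilon(T)d(T)$
divides~$n$.
\end{proposition}

\begin{proof}
\emph{Step 1: the datum.}
Among the finite cyclic subgroups $C\subset A^*$ that contain
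$[\tilde G,\tilde G]$ and are normalized by $\tilde G$, choose one for which the
field $\LL=\KK(C)$ is maximal. Put $\Gamma=\Gal(\LL/\KK)$. Let
$\Lambda_1\subset\tilde G$ be a finitely generated subgroup that maps onto $G$.
The abelian group $\Lambda_1\cap\LL$ is finitely generated, and $\gamma(x)/x$ is
a root of unity for all its elements $x$ and all $\gamma\in\Gamma$. Enlarge $C$
inside $\LL^*$ so that it contains these roots of unity, the torsion of
$\Lambda_1\cap\LL$, and~$-1$.

Put $\Lambda=\Lambda_1C$. Then $\Lambda\cap\LL=C\times\Lambda_2$ with $\Lambda_2$
free abelian. Let $H$ and $R$ be the quotients of $\Lambda$ and $\Lambda\cap\LL$
by the central subgroup $\Lambda_2\cap\KK^*$, which has finite index. Then
$T=(H,R,C,\Gamma)$ is a balanced datum. Since $C$ embeds into $H$, the preimage
of $R^\Gamma$ in $\Lambda$ is $\Lambda\cap\KK^*$. Hence
$$
G\subset\Lambda\KK^*/\KK^*=G(T).
$$
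For the same reason, two elements of $\Lambda$ commute if and only if their
images in $H$ do.

Let $\Lambda_0\subset\Lambda$ be the preimage of $H_0$. The field
$\FF=\LL(Z(\Lambda_0))$ is normalized by $\tilde G$. By the maximality of $\LL$,
\begin{equation}\label{eq:roots}
\text{all roots of unity of $\FF$ lie in $\LL$.}
\end{equation}
This is the only place where maximality is used. Theorem~\ref{theorem:Kneser}
gives $[\FF:\LL]=r$. A symplectic basis of $\Lambda_0$ shows that the algebra $B$
generated by $\FF$ and $\Lambda_0$ is a tensor product of symbol algebras over
$\FF$, of total degree $s$. The centralizer of $\FF$ in $A$ is $B\otimes_\FF B'$,
where $B'$ is a central division $\FF$-algebra of some degree $e'$. Therefore
\begin{equation}\label{eq:n}
n=|\Gamma|rse',\qquad [A_\FF]=[B]+[B'],\qquad \ind A_\FF=se'.
\end{equation}

\emph{Step 2: conjugate embeddings.}
Fix a prime $p$. Let $\cP\subset A^*$ be the preimage of the Sylow $p$-subgroup
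of $H_0/R^\Gamma$, and let $\cZ\subset\FF^*$ be its center. For a symplectic
basis of $\cP$, the $p$-primary part of $[B]$ is the sum of the symbols
\begin{equation}\label{eq:symbols}
\bigl(x_j^{n_j},y_j^{n_j}\bigr)_{c_j},\qquad c_j=[x_j,y_j]\in C_p.
\end{equation}
Let $\FF'\supset\FF$ be a field all of whose finite extensions have $p$-power
degree. Suppose that a homomorphism $\tau\colon\cZ\to\FF'^*$ agrees with some
$\gamma\in\Gamma$ on $\cZ\cap\LL^*$. We claim that $\tau$ and $\gamma$ extend to
a $\KK$-embedding $\tau\colon\FF\to\FF'$.

Indeed, by Theorem~\ref{theorem:Kneser} representatives of $\cZ/(\cZ\cap\LL^*)$
form a basis of $\LL(\cZ)$ over $\LL$. So we get an embedding of $\LL(\cZ)$. The
degree of $\FF$ over $\LL(\cZ)$ is prime to $p$. Hence one of the residue fields
of $\FF\otimes_{\LL(\cZ)}\FF'$ is $\FF'$, which proves the claim.

Let $\alpha$, $\beta$, $\kappa$ be the $p$-primary parts of the classes of $A$,
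$B$, $B'$ over $\FF'$. Let $\beta_\tau$, $\kappa_\tau$ be the classes obtained in
the same way using $\tau$ instead of the inclusion of $\FF$. Since $A$ is defined
over $\KK$, we have
\begin{equation}\label{eq:alpha}
\alpha=\beta+\kappa=\beta_\tau+\kappa_\tau.
\end{equation}

\emph{Step 3: the factor $e$.}
Let $p$ be twisted, put $q=q(p)$, and let $\FF'$ be a maximal prime-to-$p$
extension of $\FF(\zeta_q)$. Choose $\gamma\in\Gamma$ acting on $C_p$ as the
$g$-th power with $g\not\equiv1\pmod p$. By Lemma~\ref{lemma:twisted} we have
$\cZ\cap\LL^*=\KK^*C_p$, and the inclusion of $C_p$ into $\FF'^*$ extends to a
map $\varphi\colon\cP/\KK^*\to\langle\zeta_q\rangle$ that is multiplicative on
commuting elements. Apply Step~2 to $\tau(z)=z\varphi(z)^{g-1}$.

The embedding $\tau$ multiplies $x_j^{n_j}$ and $y_j^{n_j}$ by $n_j$-th powers in
$\FF'$, and sends $c_j$ to $c_j^g$. So \eqref{eq:symbols} gives
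$g\beta_\tau=\beta$. Now \eqref{eq:alpha} yields
$$
(g-1)\alpha=g\kappa_\tau-\kappa.
$$
As $g-1$ is prime to $p$, the index of $\alpha$ divides $(e'_p)^2$. On the other
hand, $[\FF(\zeta_q):\FF]$ divides $q/m_p$. So by~\eqref{eq:n} the number
$s_pe'_p$ divides $(q/m_p)\ind\alpha$. We conclude that $e'_p\ge s_pm_p/q$. Hence
$e$ divides $e'$, and $d(T)$ divides~$n$.

\emph{Step 4: the factor $\varepsilon$.}
Let $\HH\otimes A$ be a division algebra. Then $\FF$ does not split $\HH$, and
neither does its subfield $\QQ(\zeta_m)$. In particular, $C_2=\{\pm1\}$. Since
$e$ is odd, it remains to exclude the case where $\varepsilon(T)=2$ and $e'$ is
odd.

Take $p=2$, and let $\FF'$ be a maximal odd-degree extension of $\FF$. Choose a
symplectic basis and characters $\psi,\psi'$ as in
Lemma~\ref{lemma:epsilon}(ii). On $\cZ$ these characters take values $\pm1$. The
pairing $(\gamma,z)\mapsto\gamma(z)/z\in\{\pm1\}$ between $\Gamma$ and
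$(\cZ\cap\LL^*)/\KK^*$ has trivial kernel on the right. So every character of the
latter group comes from $\Gamma$. Thus Step~2 applies to the four maps
$\tau(z)=z\chi(z)$ with $\chi\in\{1,\psi,\psi',\psi\psi'\}$.

These maps change the signs of $x_1^2$ and $y_1^2$ in all four ways, and fix the
other entries of~\eqref{eq:symbols}. Since $e'$ is odd, $\kappa_\tau=0$. So all
four classes $\beta_\tau$ equal $\alpha$, and $2\alpha=0$. Therefore
$$
0=\sum_\tau\beta_\tau=\sum(\pm x_1^2,\pm y_1^2)=(-1,-1)
$$
over $\FF'$. Then $\FF$ splits $\HH$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
One implication is Corollary~\ref{corollary:attained}. For the other, we go
through the cases of Lemma~\ref{lemma:three-cases}. If $N=[\tilde G,\tilde G]$ is
cyclic, then Proposition~\ref{proposition:restriction} gives~(i).

In the remaining cases $A^*$ contains $Q_8$. So $A=\HH\otimes A_1$, where $A_1$
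is the centralizer of $Q_8$ and has degree $n/2$. The group $A_1^*$ contains no
copy of $Q_8$, because $\HH\otimes\HH$ has zero divisors. By
Lemma~\ref{lemma:three-cases}, Proposition~\ref{proposition:restriction} applies
to every finite subgroup of $A_1^*/\KK^*$. Every element $g\in A^*$ normalizing
$Q_8$ has the form $ug_1$, where $u\in\HH^*$ normalizes $Q_8$ and $g_1\in A_1^*$.
Thus if $Q_8$ is normal in $\tilde G$, then $G\subset\fS_4\times G_1$ for a
finite subgroup $G_1\subset A_1^*/\KK^*$. This gives~(ii).

Finally, let $N\cong\SL_2(5)$, and take $Q_8\subset N$. The center of the
$\QQ$-span of $N$ contains an element $t\in A_1$ with $t^2=5$. Let $\mathcal N$
be the normalizer of $Q_8$ in $\tilde G$. The Frattini argument gives
$\tilde G=N\mathcal N$, and the group $N\cap\mathcal N\cong\SL_2(3)$ lies in
$\HH$. For $g=ug_1$ and $g'=u'g_1'$ in $\mathcal N$ we get $[g,g']\in\HH$. So
$[g_1,g_1']$ lies in $\HH\cap A_1=\QQ$. It has reduced norm $1$, and hence equals
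$\pm1$. Furthermore, $g_1tg_1^{-1}=\pm t$, where the sign is that of the image of
$g$ in $\Aut(N)\cong\fS_5$.

Let $W\subset A_1^*/\KK^*$ be the finite abelian group generated by $t$ and all
the $g_1$. The action on $N$, together with the homomorphism
$$
\tilde G\to\mathcal N/(N\cap\mathcal N)\to W,\qquad g\mapsto g_1,
$$
embeds $G$ into $\{(g,x)\in\fS_5\times W\mid\sgn(g)=[x,t]\}$.

Run the proof of Proposition~\ref{proposition:restriction} for $W$ with
$C=\{\pm1\}$. The field $\FF$ commutes with $t$, and $\FF(t)\subset A_1$ does not
split $\HH$. So $\FF$ contains no roots of unity except $\pm1$, and
\eqref{eq:roots} holds. We obtain a datum $T$ of level $2$ with $G(T)=W$ such
that $\varepsilon(T)d(T)$ divides $n/2$. This gives~(iii).
\end{proof}

\section{Orders of elements and Jordan constants}\label{section:corollaries}

We will use the following elementary fact. If $g\equiv1\pmod p$, and either $p$
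or $j$ is odd, then $1+g+\ldots+g^{j-1}$ and $j$ are divisible by the same power
of~$p$.

\begin{proof}[Proof of Corollary~\ref{corollary:orders}]
Let $n$ be odd, let $d(T)$ divide $n$, and let $\gcd(p-1,n)=1$. Then $p$ is not
twisted. Let $x\in H$ be a $p$-element whose image in $\Gamma$ has order $a$.
Then $y=x^{ars}$ lies in $R$ and is fixed by the image of $x$. Put
$j=|\Gamma|/a$. Let $\gamma\in\Gamma$ act on $C_p$ as the $g$-th power, where
$g\equiv1\pmod p$, and put $c=\gamma(y)/y$. Then
$$
1=\gamma^j(y)/y=c^{1+g+\ldots+g^{j-1}},
$$
so $c^j=1$. Thus $y^j\in R^\Gamma$, and the order of $x$ in $G(T)$ divides $n$.
This proves necessity.

Conversely, let $n$ be odd and let $b$ satisfy the condition. Choose an odd prime
$p'\equiv1\pmod n$ not dividing $b$. Choose an integer $g$ that has order $n$
modulo $p'$, and order $\gcd(p-1,n)$ modulo $b_p$ for each prime $p\mid b$. Then
$b$ divides $1+g+\ldots+g^{n-1}$. Put $C=\mumu_{bp'}$ and
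$H=R=C\times\langle x\rangle$, where $x$ has order $b$. Let $\gamma$ act on $C$
as the $g$-th power, and multiply $x$ by an element of order $b$ in $C$. With
$\Gamma=\langle\gamma\rangle$ we get a datum of degree $n$, and $x$ has order $b$
in $G(T)$. For $n=2$ the same construction works with $g=-1$ and any $b$. This
settles all even $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:Jordan}]
The center of $H_0$ and the elements $x_j$ of a symplectic basis generate an
abelian subgroup of $H$ whose index divides $|\Gamma|s$. It is normal, since it
contains $[H,H]$. This gives the bound $n$ in case~(i) of
Theorem~\ref{theorem:main}, and the bound $6\cdot n/2$ in case~(ii). In
case~(iii) the kernel of the projection to $\fS_5$ is abelian. Its index is $60$
if $\langle\cdot,t\rangle$ is trivial. Otherwise its index is $120$, the number
$s$ is even, and $4$ divides~$n$.

For a prime $p\equiv1\pmod j$ and $j>1$, the Frobenius group
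$\mumu_p\rtimes\mumu_j$ is the group of a datum with $R=C=\mumu_p$ and
$\Gamma=\mumu_j$. Here $d(T)=j$ and $\varepsilon(T)=1$. Hence $J(n)\ge n$. The
group $\fA_5$ occurs in degree $2$. The group $\fS_5$ occurs in degree $4$: take
$G(T)=\mumu_2^2$ with a non-degenerate pairing and $t\ne1$.

For $n=2j>2$, the bound $3n$ is attained by
$\fS_4\times(\mumu_p\rtimes\mumu_j)$, provided that $2$ has odd order modulo $p$.
To find such a $p$, put $a=8j_2$ and $\FF=\QQ(\zeta_{8j},\sqrt[a]{2})$. The
cyclic extension $\FF/\QQ(\zeta_{8j})$ has a unique quadratic subextension. It
contains $\sqrt[4]{2}$, so it is not abelian over $\QQ$. Thus
$\zeta_{2a}\notin\FF$. By the Chebotarev theorem, some prime $p$ splits
completely in $\FF$ but not in $\FF(\zeta_{2a})$. Then $p\equiv1\pmod j$, one has
$(p-1)_2=a$, and $2$ is an $a$-th power modulo $p$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:Heisenberg}]
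Denote the group by $G$. Take $H=G$, $R=C=Z(G)$, and any non-trivial subgroup
$\Gamma\subset\Aut(C)$. Then $G(T)=G$, $r=1$, and $s=e=p$. So
$d(T)=|\Gamma|p^2$, which proves sufficiency.

Conversely, let $G$ occur in degree $n$. The Sylow $p$-subgroups of $\fS_5$ are
abelian, and every non-trivial normal subgroup of $G$ contains $[G,G]$. So in all
cases of Theorem~\ref{theorem:main} we get $G\subset G(T)$ with $d(T)\mid n$.
Lift generators of $G$ to elements $x,y$ of a Sylow $p$-subgroup of $H$. Then
$c=[x,y]$ lies in $C_p\setminus R^\Gamma$. Since $x^p$ is central,
$1=[x^p,y]=c^{1+g+\ldots+g^{p-1}}$ for some $g\equiv1\pmod p$. So $c$ has order
$p$, the prime $p$ is twisted, and $\gcd(|\Gamma|,p-1)>1$.

By Lemma~\ref{lemma:twisted}, a Sylow $p$-subgroup of $G(T)$ has order at most
$|\Gamma|_p\,r_ps_p^2m_p$. Therefore it has a cyclic subgroup of order $q(p)$
whose index is at most $d(T)_p$. A cyclic subgroup meets $G$ in at most $p$
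elements, so $d(T)_p\ge p^2$.
\end{proof}

\section{Positive characteristic}\label{section:positive}

\begin{proof}[Proof of Theorem~\ref{theorem:positive}]
\emph{Necessity.}
Let $G\subset A^*/\KK^*$, where $\KK$ has characteristic $\ell$. The finite group
$[\tilde G,\tilde G]$ spans a finite division ring, so it is cyclic by
Wedderburn's theorem. Follow Steps~1--3 of the proof of
Proposition~\ref{proposition:restriction}, enlarging $C$ further to the
multiplicative group of a finite subfield of $\LL$. Then $m$ and $\Gamma$ have
the required form.

Only the computation of $[\FF:\LL]$ changes. By Theorem~\ref{theorem:Kneser}, the
part of $Z(H_0)/R$ of order prime to $\ell$ generates a separable extension of
$\LL$ of degree $r/r_\ell$. The $\ell$-part generates a purely inseparable
extension, which contains an element of degree $E$. Thus
$n=|\Gamma|(r/r_\ell)\ell^jse'$ with $E\mid\ell^j$. Twisted primes differ from
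$\ell$, so Steps~2 and~3 again show that $e$ divides $e'$.

\emph{Sufficiency.}
Since $\ell\nmid m$, we have $R_\ell\subset R^\Gamma$. Dividing by $R_\ell$, we
may assume that it is trivial. Write $H_0=H_0'\times Z$, where $Z$ is the Sylow
$\ell$-subgroup. It is central in $H$, because $[H,Z]\subset C\cap Z$. It has
order $r_\ell$ and exponent $E$.

First suppose that $Z=\langle u\rangle$ is cyclic. We repeat the construction
of~\S\ref{section:construction} with $\nu=e$. Let $\MM$ be the field with $m+1$
elements, and let $\Omega$ be the splitting field of $x^{4|H|}-1$ over $\MM$.
Define $V_\gamma$ by applying the old recipe to $H_0'$, whose order is prime to
$\ell$, and tensoring with the regular representation of $Z$. Then
$\dim V=d(T)$. Non-trivial elements of $Z$ act as non-trivial unipotent
operators, so an element of $H_0$ acting as a scalar lies in $H_0'$. With this
remark, the proofs of Lemmas~\ref{lemma:V} and~\ref{lemma:reduced} remain valid.
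So does the proof of Lemma~\ref{lemma:divisible} at every prime $p\ne\ell$. The
element $\theta$ used there exists because $\Gal(\Omega/\MM)$ is generated by the
$(1+m)$-th power map.

At the prime $\ell$ we use one more grading. Let $\pi$ be the projection of $H$
onto the Sylow $\ell$-subgroup of the abelian group $H/R$. It is injective on $Z$
and trivial on $H_0'$. The representation $V$ is induced from $H_0'$, so we can
grade it by giving $h\otimes v$ the degree $\pi(h)$. Each $V_\gamma$ is a graded
subspace. By Remark~\ref{remark:grading} every reduced module is graded too, and
$u\in\cS$ preserves it and shifts degrees by $\pi(u)$. So its dimension is
divisible by $|Z|=(rse)_\ell$. Now Proposition~\ref{proposition:generic} gives a
division algebra $A$ of degree $d(T)$ with $G(T)\subset A^*/\KK^*$.

Let $\tilde u\in A^*$ be a lift of $u$. It commutes with $J_A$ and with all lifts
of elements of $G(T)$. Adjoin independent variables $a_1,\ldots,a_j$ to $\KK$.
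Then the classes of $\tilde u,\tilde u+a_1,\ldots,\tilde u+a_j$ generate a group
$M\cong\mumu_E^{j+1}$ centralizing $G(T)$; their independence is seen by
comparing coefficients of monomials in the $a_i$. An element of $M\cap G(T)$ is
an $\ell$-element commuting with $J_A$, so it comes from $H_0$. Hence
$M\cap G(T)=\langle u\rangle$, and $G(T)\times\mumu_E^j$ occurs in degree $d(T)$
for every~$j$.

Now let $Z$ be arbitrary. The elements of $H$ of order prime to $\ell$ form a
normal subgroup. Let $H_1$ be generated by this subgroup and an $\ell$-element
whose image generates the Sylow $\ell$-subgroup of the cyclic group $H/H_0$. Then
$H=H_1Z$, and $Z_1=H_1\cap Z$ is cyclic. Embed $Z_1$ into a cyclic group
$\langle u\rangle$ of order $E$, and let $H^\sharp$ be the central product of
$H_1$ and $\langle u\rangle$ over $Z_1$. With the same $R$, $C$, $\Gamma$, it
forms a datum $T^\sharp$ of degree $d(T)E/r_\ell$, to which the cyclic case
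applies. The embedding of $Z_1$ extends to a homomorphism
$Z\to\langle u\rangle$, which defines $H\to H^\sharp$. Together with the
projection $H\to H/H_1\cong Z/Z_1$, it embeds $G(T)$ into
$G(T^\sharp)\times\mumu_E^j$ for large $j$. Lemma~\ref{lemma:multiple} completes
the proof.
\end{proof}

\end{document}
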